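# Amplitude of the thermal cloud mode in quadrupole oscillations of a trapped Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the amplitude with which a breathing thermal cloud drives the $m=0$ oscillation of a trapped condensate, the quantity behind the anomalous frequency shift seen at JILA. In the collisionless Thomas-Fermi regime with $\mu\ll k_BT$, it equals an explicit scaling function divided by the peak phase-space density of the condensate. It grows as $t^{1/4}$ and reaches a plateau, nearly in quadrature with the thermal cloud. It then dephases, unless the mean field of the cloud sustains it as a collective mode. The result gives the cross-over between the two $m=0$ branches as a function of temperature, anisotropy and drive. Extrapolated to the JILA parameters, it places the cross-over near $0.7T_c^0$.

---

The quadrupole modes measured by Jin *et al.* [1] are a standard test of finite-temperature theories of Bose-Einstein condensation. The $m=2$ frequency falls with temperature, whereas above $T'=T/T_c^0\simeq0.6$ the $m=0$ frequency rises towards twice the radial trap frequency $\omega$. Here $T_c^0$ is the ideal gas critical temperature. Bijlsma, Al Khawaja and Stoof [2] attributed the rise to a cross-over between two normal modes. Jackson and Zaremba [3] simulated the experiment with the Zaremba-Nikuni-Griffin (ZNG) equations [4]. They found that the condensate signal contains a damped "condensate" mode and a "thermal cloud" mode near $2\omega$, with relative amplitudes that depend on temperature and drive frequency. Morgan and co-workers [5–7] reproduced the data with a second-order field theory and traced the second component to direct driving of the thermal cloud.

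The relative amplitude is thus the central quantity. To our knowledge it has been obtained only numerically [3,5–8], or from few-mode models in which Landau damping is absent or inserted by hand [2,7,9]. Its dependence on the system parameters is not known in general. Nor is it clear whether the thermal component is a normal mode at all, a doubt raised in Ref. [3]. Second-order theory cannot settle this, since it omits the mean field that thermal atoms exert on one another.

Here we calculate the amplitude analytically, to leading order in $\mu/k_BT$ and with that mean field included. The dominant force on the condensate comes from fast atoms whose nearly linear orbits pass through it, and these orbits can be treated explicitly. The main result, Eqs. (11)–(13), contains no ansatz, fitted parameter or artificial broadening. The derivation is asymptotic, with the neglected terms estimated by power counting. All numbers quoted are evaluations of the formulas given.

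In the collisionless limit, the ZNG equations for the condensate wavefunction $\Phi$ and the thermal distribution $f$ read

$$i\hbar\,\partial_t\Phi=\left(-\frac{\hbar^2\nabla^2}{2m}+V+gn_c+2g\tilde n\right)\Phi, \tag{1}$$

$$\partial_tf+\{f,h\}=0,\qquad h=\frac{p^2}{2m}+V+2g(n_c+\tilde n). \tag{2}$$

The densities are $n_c=|\Phi|^2$ and $\tilde n=\int f\,d^3p/(2\pi\hbar)^3$, and $g=4\pi\hbar^2a/m$. The modulated trap is $V=\frac12m\omega^2\{[1+\epsilon(t)]\rho^2+\lambda^2z^2\}$, with $\boldsymbol\rho=(x,y)$. In linear response it suffices to treat the impulse $-\omega^2\epsilon=\delta(t)$, which gives both components the velocity field $\boldsymbol\rho$.

Let $n_0$ be the peak condensate density, $\mu=gn_0$, and $\Lambda=(2\pi\hbar^2/mk_BT)^{1/2}$. We define

$$\eta=\frac{\mu}{k_BT},\qquad D=n_0\Lambda^3,\qquad \tau=\frac{\eta^2\omega t}{\pi},\qquad \sigma=\frac{4\pi}{\eta D}. \tag{3}$$

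We work in the regime $g\tilde n\ll\hbar\omega\ll\mu$ and let $\eta\to0$ with $\tau$ fixed and $\sigma$ bounded. In terms of the two populations, $\sigma\simeq3.15\,(\tilde N/N_c)\,\eta^{1/2}$. A fixed condensate fraction therefore gives $\sigma\to0$, while finite $\sigma$ describes the approach to $T_c$. The usual finite-temperature expansion parameter [10,11] is $\kappa=(n_0a^3)^{1/2}/\eta=\eta^{1/2}/(2\sqrt2D)$, and is small. We take the trap to be nonresonant: $|k\lambda-j|>{\rm const}/k$ for all positive integers $j,k$. This holds for the JILA value $\lambda=\sqrt8$.

We begin with the condensate. Let $q_\perp$ and $q_z$ be the fractional changes of its rms radial and axial sizes. The second moments of the linearized Thomas-Fermi equations give

$$\begin{aligned}\ddot q_\perp+\omega^2(4q_\perp+q_z)&=-\omega^2\epsilon+F_\perp/I,\\ \ddot q_z+\lambda^2\omega^2(2q_\perp+3q_z)&=2\lambda^2F_z/I,\end{aligned} \tag{4}$$

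where $I=4N_c\mu/7\omega^2$. The thermal forces are $F_i=-\int w_i\,\delta\tilde n\,d^3r$, with $w_\perp=-\nabla\cdot(\boldsymbol\rho W)$, $w_z=-\partial_z(zW)$, and $W=2gn_c$ evaluated in equilibrium.

Without these forces, Eq. (4) has the two known $m=0$ frequencies [12], $\omega_\pm^2=\frac12\omega^2[4+3\lambda^2\pm(9\lambda^4-16\lambda^2+16)^{1/2}]$. The lower mode enters $q_\perp$ with weight $Z=(\omega_+^2-4\omega^2)/(\omega_+^2-\omega_-^2)$. For $\lambda=\sqrt8$, $\omega_-=1.80\,\omega$ and $Z=0.96$. The thermal cloud gives this mode a shift and a damping rate $\Gamma$, both of order $\kappa\omega$ [10,11], which we take as known.

For the thermal cloud we use the transverse scaling transformation [13–15]. Let $\ddot b+\omega^2(1+\epsilon)b=\omega^2/b^3$, and set $\boldsymbol\rho=b\boldsymbol\rho'$, ${\bf p}_\perp={\bf p}'_\perp/b+m\dot b\boldsymbol\rho'$ and $dt=b^2dt'$. Densities transform as $n=n'/b^2$. Equation (2) then keeps its form exactly, with

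$$h'=h_\perp+b^2h_z+2g(n_c'+\tilde n'),$$

where $h_\perp$ and $h_z$ are the oscillator Hamiltonians of the static trap. The breathing of the cloud, together with its own mean field, has been absorbed into $b$.

Writing $b=1+\beta$, the impulse gives $\beta=\sin(2\omega t)/2\omega$. The remaining perturbation is

$$\delta h'=-\beta w_\perp+2\beta h_z+2g\,\delta n_c+2g\,\delta\tilde n', \tag{5}$$

where $\delta n_c$ is the condensate fluctuation in the laboratory frame. The solution of the linearized kinetic equation is

$$\delta f'=\partial_Ef_0\left[\delta h'-\int_0^tds\,\partial_s\delta h'\right].$$

Here $f_0(E)$ is the Bose distribution, and the explicit time derivative is integrated along an equilibrium orbit. We show below that the leading force comes from the integral over the first term of Eq. (5). It has the form familiar from orbit theories of Landau damping [10,16],

$$F_\perp(t)=\int_0^tds\,\dot\beta(s)\int\frac{d^3r\,d^3p}{(2\pi\hbar)^3}\,(-\partial_Ef_0)\,w_\perp({\bf r})\,w_\perp({\bf r}(s-t)). \tag{6}$$

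We evaluate Eq. (6) by averaging over the fast orbital phases. An atom with transverse and axial energies $E_\perp,E_z\sim k_BT$ has oscillation amplitudes $\ell_\perp,\ell_z$ much larger than the condensate radii $R,R_z$. It meets the condensate only if its transverse ellipse is thin. For angular momentum $L$, the signed semi-minor axis is $uR$, with $u=\omega L/2\sqrt{\mu E_\perp}$, and we need $|u|<1$.

Choose $x$ along the major axis. Near the origin the atom has probability density $1/\pi\ell_\perp$ in $x$ and $1/\pi\ell_z$ in $z$, so that

$$\langle W\rangle=\frac{1}{\pi^2\ell_\perp\ell_z}\int W(x,uR,z)\,dx\,dz=W_0(1-u^2)^2,\qquad W_0=\frac{\mu^2}{\pi\sqrt{E_\perp E_z}}. \tag{7}$$

Applying the same average to $w_z$ and $w_\perp$ and integrating by parts gives $\langle w_z\rangle=0$ and

$$\langle w_\perp\rangle=-W_0\,P(u),\qquad P(u)=\frac{d}{du}\left[u(1-u^2)^2\right]=(1-u^2)(1-5u^2). \tag{8}$$

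Hence $F_z$ vanishes at leading order. Note also that $\int_{-1}^1P\,du=0$.

The radial action $J_r$ is defined by $E_\perp=\omega(2J_r+|L|)$. The radial frequency is therefore $2\omega+\nu$, with $\nu=2\omega\,\partial\langle W+2g\tilde n\rangle/\partial E_\perp$ at fixed $L$. On the scale of these orbits $2g\tilde n=4(a/\Lambda)k_BT\,g_{3/2}(e^{-V/k_BT})$, where $g_s$ is the Bose function and $a/\Lambda=\eta/2D$. Setting $X=E_\perp/k_BT$ and $Y=E_z/k_BT$, we find

$$\nu t=-\tau(c+\sigma G),\qquad c=\frac{P(u)}{X^{3/2}Y^{1/2}},\qquad G=\left\langle\sin^2\!\phi_1\;g_{1/2}\!\left(e^{-X\sin^2\phi_1-Y\sin^2\phi_2}\right)\right\rangle, \tag{9}$$

where the average is over the two oscillator phases. The term $c$ is due to the condensate, and $\sigma G$ to the thermal mean field.

Encounters with the condensate are confined to the pericenter, where the radial angle variable $\theta$ vanishes. After the axial average, $w_\perp$ thus has the Fourier series $\langle w_\perp\rangle(1+2\cos\theta+\cdots)$. The first harmonic contributes $2\langle w_\perp\rangle^2\cos[(2\omega+\nu)(t-s)]$ to the correlation function in Eq. (6), and is resonant with $\dot\beta=\cos2\omega s$.

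The phase-space measure is $\sqrt{\mu E_\perp}\,dE_\perp dE_z\,du/(\hbar\bar\omega)^3$, with $\bar\omega^3=\lambda\omega^3$. Performing the time integral gives

$$F_\perp=\int\frac{\sqrt{\mu E_\perp}\,dE_\perp dE_z\,du}{(\hbar\bar\omega)^3}\,(-\partial_Ef_0)\,\langle w_\perp\rangle^2\;{\rm Im}\!\left[e^{2i\omega t}\,\frac{e^{i\nu t}-1}{\nu}\right]. \tag{10}$$

This force oscillates at $2\omega$ with a slowly varying envelope. At that frequency Eq. (4) yields $q_z=F_\perp/I\omega^2$ and $q_\perp=-(3\lambda^2-4)q_z/2\lambda^2$.

The Thomas-Fermi normalization implies $(\mu k_BT)^{3/2}/N_c(\hbar\bar\omega)^3=15\sqrt\pi/8D$. Omitting the $\omega_+$ mode, the condensate signal is then

$$q_\perp(t)=\frac{Z}{\omega_-}\,e^{-\Gamma t}\sin\omega_-t+\frac1{2\omega}\,{\rm Im}\left[A(t)\,e^{2i\omega t}\right], \tag{11}$$

$$A=\frac{3\lambda^2-4}{2\lambda^2}\;\frac{105}{16\sqrt\pi}\;\frac{\Psi(\tau,\sigma)}{n_0\Lambda^3}, \tag{12}$$

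$$\Psi(\tau,\sigma)=\int_0^\infty\!dX\int_0^\infty\!dY\int_{-1}^1\!du\;\frac{X^{5/2}\,c^2}{4\sinh^2\frac{X+Y}2}\;\frac{e^{-i\tau(c+\sigma G)}-1}{c+\sigma G}. \tag{13}$$

The complex number $A$ is the ratio of the condensate oscillation at $2\omega$ to that of the thermal cloud. It exceeds the usual thermal corrections, of order $\kappa$, by a factor $(k_BT/\mu)^{1/2}$.

The anisotropy enters $A$ only through the first factor of Eq. (12). At this order the thermal cloud mode therefore disappears from the radial size at $\lambda=2/\sqrt3$. Its amplitude in the axial size is $-105\Psi/16\sqrt\pi D$, independent of $\lambda$.

We now estimate the terms that were dropped, relative to the one retained and up to logarithms.

1. The rigid dilation of the equilibrium cloud and the instantaneous term $\partial_Ef_0\,\delta h'$ do not accumulate in time. Since $\int w_\perp d^3r=0$, only the variation of $\delta\tilde n$ across the condensate matters. This gives a contribution of order $\kappa$ to $A$, a relative error $\eta^{1/2}$.

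2. Equation (7) fails for $E_\perp\lesssim\mu$ or $E_z\lesssim\mu$, where orbits may be chaotic. Such atoms leave resonance quickly. The integrand of Eq. (13) is there of order $XY^{-1/2}/(X+Y)^2$, so this region has weight $\eta^{1/2}$.

3. Along an orbit, $\dot h_z=-\lambda\omega\,\partial(W+2g\tilde n)/\partial\theta_z$, where $\theta_z$ is the axial angle. Its average over $\theta_z$ vanishes, so $2\beta h_z$ has no resonant harmonic at first order in the mean field. Harmonics involving $\theta_z$ matter up to order $k\sim\eta^{-1/2}$. By the condition on $\lambda$ they are detuned by at least about $\omega\eta^{1/2}$, far more than $\nu\sim\omega\eta^2$. These harmonics and second-order averaging contribute at most $\eta^{1/2}$.

4. The fluctuation $\delta n_c$ oscillates either off resonance, or at $2\omega$ with the small relative amplitude $1/D$.

5. Resonant atoms have $|u|<1$, so they produce $\delta\tilde n'\sim\beta\tilde nR/\rho$ for $\rho>R$. The orbit average of $2g\,\delta\tilde n'$ is of order $\beta g\tilde n\,\eta^{1/2}$. Its ratio to $\beta\langle w_\perp\rangle$ is $\sigma\eta^{1/2}$.

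6. A resonant atom collides with the condensate at a rate $\sim\eta^2g\tilde n/\hbar$, and with other thermal atoms at a rate $\sim\sigma\eta^2g\tilde n/\hbar$. Both are negligible over times $1/\eta^2\omega$ when $g\tilde n\ll\hbar\omega$.

Equation (12) is thus the leading term, with relative corrections of order $\eta^{1/2}$ from the high-temperature expansion. The atoms responsible have $E\gg\mu$. Phonon-like excitations and the anomalous average, which distinguish Refs. [5,6] from the ZNG theory, therefore do not alter it.

For $\sigma=0$ the function $\Psi$ can be reduced further. We insert $e^{-v}-1=(2\pi i)^{-1}\int\Gamma(-s)\,v^s\,ds$ and expand $1/4\sinh^2(e/2)=\sum_l l\,e^{-le}$, with $e=X+Y$. The $X$ and $Y$ integrals factorize, and

$$\Psi(\tau,0)=\int\frac{ds}{2\pi i}\;\Gamma(-s)\,\Gamma\!\left(2-\tfrac{3s}2\right)\Gamma\!\left(\tfrac{1-s}2\right)\zeta\!\left(\tfrac32-2s\right)\mathcal P(s)\,\tau^s. \tag{14}$$

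The contour runs upwards in the strip $0<{\rm Re}\,s<\frac14$. The last factor involves

$$\mathcal P(s)=\int_{-1}^1P\,(iP)^s\,du=2\left[e^{i\pi s/2}K_+(1+s)-e^{-i\pi s/2}K_-(1+s)\right],$$

where $K_\pm(r)$ is the integral of $|P|^r$ over the part of $0<u<1$ on which $\pm P>0$. These are hypergeometric functions [17].

Closing the contour to the right, the poles at $s=\frac14$, $1$ and $\frac43$ give

$$\Psi\simeq-(0.136+2.070\,i)\,\tau^{1/4}+\left[0.103+(0.569-0.599\ln\tau)\,i\right]\tau-(0.044-0.521\,i)\,\tau^{4/3}. \tag{15}$$

The first coefficient is $\frac12\Gamma(-\frac14)\Gamma(\frac{13}8)\Gamma(\frac38)\mathcal P(\frac14)$. The next pole adds about $0.01\,i\tau^2$.

To the left, the pole at $s=0$ is cancelled because $\mathcal P(0)=0$. The first singularity is $\mathcal P\simeq1/[4(s+2)]$, which comes from grazing orbits with $|u|\to1$. Hence

$$\Psi(\tau,0)\simeq3\sqrt\pi\,\zeta(\tfrac{11}2)\,\tau^{-2},\qquad\tau\to\infty. \tag{16}$$

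For $\sigma=0$ the thermal component is therefore not a normal mode. It grows as $t^{1/4}$ and ultimately decays as $t^{-2}$, although the bulk of the cloud continues to oscillate.

It does imitate a mode over a long interval. Equation (15), with the $\tau^2$ term, gives $|\Psi|=0.95$, $1.04$, $1.04$ and $0.97$ at $\tau=0.1$, $0.3$, $0.5$ and $1$. The phase stays near $-94^\circ$. On this plateau

$$|A|\simeq\frac{3.7}{n_0\Lambda^3}\,\frac{|3\lambda^2-4|}{2\lambda^2}, \tag{17}$$

which is $4.6/n_0\Lambda^3$ for $\lambda=\sqrt8$. At fixed $N_c$ this scales as $T^{3/2}$, whereas the damping and shift of the condensate mode are linear in $T$.

The phase shows that the leading force is frictional, so that the two components move almost in quadrature. The in-phase motion of Ref. [2] arises from the rigid dilation in item 1 above. It is subleading as $\eta\to0$, though it need not be small at the JILA parameters.

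We next restore the thermal mean field. At small $\tau$ the integral is dominated by $X+Y\sim\tau^{1/2}$, where $\sigma G/c\sim\sigma\tau^{3/4}$. The $\tau^{1/4}$ law is therefore unchanged, but the late behavior is different:

$$\Psi(\infty,\sigma)=-\int dX\,dY\,du\;\frac{X^{5/2}}{4\sinh^2\frac{X+Y}2}\;\frac{c^2}{c+\sigma G-i0}. \tag{18}$$

Because $G>0$ and $c$ takes all negative values, the imaginary part is strictly negative for every $\sigma>0$. Part of the signal thus stays locked to the collective dilation of the cloud, without decay on the time scale considered.

For large $\sigma$, small energies dominate Eq. (18). We put $X=\xi e$ and $Y=(1-\xi)e$, so that $G\simeq(\pi/e)^{1/2}G_0(\xi)$ with

$$G_0(\xi)=\left\langle\sin^2\!\phi_1\left[\xi\sin^2\!\phi_1+(1-\xi)\sin^2\!\phi_2\right]^{-1/2}\right\rangle.$$

Using $\int_0^\infty e^{-1/2}(1+ke^{3/2})^{-1}de=4\pi k^{-1/3}/3\sqrt3$, we obtain

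$$\Psi(\infty,\sigma)\simeq-\frac{8\pi}{3\sqrt3}\;\frac{K_+(\frac43)-e^{-i\pi/3}K_-(\frac43)}{(\sqrt\pi\,\sigma)^{1/3}}\int_0^1\frac{\xi^{1/2}\,d\xi}{(1-\xi)^{2/3}\,G_0^{1/3}}. \tag{19}$$

In this regime $|A|\propto\kappa^{2/3}$, or $T^{2/3}$ at fixed $N_c$, and $\Psi$ has the universal phase $-124^\circ$. The fractional power is beyond any finite order of perturbation theory in $\kappa$. The single parameter $\sigma$ thus connects the picture of independently oscillating atoms [3] to that of a collective mode [2].

The response to any drive follows by convolving Eq. (11) with $-\omega^2\epsilon(t)$. Consider a modulation at frequency $\Omega$ lasting a time $t_d$, and observe the condensate a time $t_w$ after it ends. If the relevant delays lie on the plateau, the rotating-wave approximation gives the ratio of thermal cloud to condensate mode amplitudes as

$$\mathcal R=\frac{\omega_-|A|}{2Z\omega}\;e^{\Gamma t_w}\left|\frac{\sin[(\Omega-2\omega)t_d/2]}{(\Omega-2\omega)/2}\right|\left|\frac{\Gamma+i(\Omega-\omega_-)}{1-e^{-[\Gamma+i(\Omega-\omega_-)]t_d}}\right|. \tag{20}$$

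The cross-over occurs at $\mathcal R=1$. The simulations of Ref. [3] used $\omega t_d=30$, for which $\mathcal R$ vanishes at $\Omega=1.79\,\omega$. This accounts for their finding that $\Omega\simeq1.75\,\omega$ selects the lower branch, while $\Omega\simeq2\omega$ selects the upper one. The experimental pulse lasted 14 ms [5], or $\omega t_d=11.3$, and has no such zero in this range.

For a comparison with experiment we take $N_c=6000$, $a=110$ Bohr radii and $\omega=2\pi\times129$ Hz [5]. Then $\mu=9.5\,\hbar\omega$ and $D=66\,\eta^{3/2}$. We use the damping rate $\Gamma\simeq5\kappa\omega_-=0.048\,\omega/\eta$ calculated for this trap in Ref. [10]. We set $\omega t_w=7.5$, the middle of the observation window quoted in Ref. [3]. The delays then span $0.3\lesssim\tau\lesssim1.2$.

Equations (17) and (20) give $\mathcal R=1$ at $\eta=0.37$, $0.39$ and $0.45$ for $\Omega/\omega=1.75$, $1.80$ and $2.00$. These correspond to $T'\simeq0.75$, $0.73$ and $0.68$ [18]. The estimate depends only weakly on the drive frequency, whose experimental value is not known [3]. It lies somewhat above the observed onset, and close to the temperature $T'\sim0.7$ at which two branches emerge in Ref. [3].

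This comparison is an extrapolation. At the cross-over $\eta\simeq0.4$, $\sigma\simeq2$ and $g\tilde n\sim\hbar\omega$, so the corrections to Eq. (17) are not small. For that particular experiment the numerical treatments [3,5] remain more accurate. A controlled test needs weaker interactions and a larger thermal cloud.

Finally, the same method shows why the $m=2$ mode has no comparable anomaly. A velocity kick $(x,-y)$ gives

$$\delta f=-\partial_Ef_0\,(E_\perp/\omega)\sin\theta\cos2\varphi,$$

where $\varphi$ is the azimuth of the major axis. The coupling $-(x\partial_x-y\partial_y)W$ has orbit average $W_0P\cos2\varphi$. The ellipse precesses at the rate $\partial\langle W\rangle/\partial L\sim\omega\eta^{3/2}$, which exceeds $\nu$ and controls the dephasing.

The condensate obeys $\ddot q_2+2\omega^2q_2=F_2/I$. Averaging over $\theta$ and $\varphi$ then gives $A_2=-105\Psi_2/64\sqrt\pi D$, where

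$$\Psi_2=\int dX\,dY\,du\;\frac{XY^{-1/2}P}{4\sinh^2\frac{X+Y}2}\,\cos\frac{4\tau_2\,u(1-u^2)}{XY^{1/2}}\simeq0.81\,\tau_2^{1/3}-\frac\pi6\,\tau_2 \tag{21}$$

and $\tau_2=\tau/\eta^{1/2}$. The expansion follows as in Eq. (14), from poles at $s=\frac13$ and $1$. This function levels off near $0.4$, so that $|A_2|\simeq0.4/D$. That is an order of magnitude below the $m=0$ value for $\lambda=\sqrt8$, even before the larger detuning from the drive is counted.

To summarize, the amplitude and phase of the thermal cloud mode in the condensate signal are given, for $\mu\ll k_BT$, by one explicit function of two variables. The amplitude is set by the inverse phase-space density of the condensate. The component is a dephasing continuum at fixed condensate fraction and acquires a collective part near the transition. The $t^{1/4}$ growth, the phase lag and the zero at $\lambda=2/\sqrt3$ are predictions that experiment or simulation can test.

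---

[1] D. S. Jin, M. R. Matthews, J. R. Ensher, C. E. Wieman, and E. A. Cornell, Phys. Rev. Lett. **78**, 764 (1997).

[2] M. J. Bijlsma and H. T. C. Stoof, Phys. Rev. A **60**, 3973 (1999); U. Al Khawaja and H. T. C. Stoof, *ibid.* **62**, 053602 (2000).

[3] B. Jackson and E. Zaremba, Phys. Rev. Lett. **88**, 180402 (2002).

[4] E. Zaremba, T. Nikuni, and A. Griffin, J. Low Temp. Phys. **116**, 277 (1999).

[5] S. A. Morgan, M. Rusch, D. A. W. Hutchinson, and K. Burnett, Phys. Rev. Lett. **91**, 250403 (2003).

[6] S. A. Morgan, cond-mat/0503585.

[7] A. J. Geddes, S. A. Morgan, and D. A. W. Hutchinson, cond-mat/0503561.

[8] A. Bezett and P. B. Blakie, arXiv:0811.2635; T. Karpiuk *et al.*, arXiv:0910.1717.

[9] C. J. E. Straatsma *et al.*, arXiv:1608.07248.

[10] P. O. Fedichev, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **80**, 2269 (1998). The rate used here is their Eq. (18), with their coefficient $\approx5$ for $m=0$.

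[11] S. Giorgini, Phys. Rev. A **61**, 063615 (2000).

[12] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[13] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).

[14] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[15] For scaling of a collisionless gas with a mean field, see D. Guéry-Odelin, cond-mat/0111562. For common breathing of the two components in elongated traps, see B. Jackson and E. Zaremba, cond-mat/0206582.

[16] B. Jackson and E. Zaremba, cond-mat/0305251.

[17] The substitutions $u^2=v/5$ and $u^2=1-4v/5$ give
$$K_+(r)=\frac{B(\frac12,r+1)}{2\sqrt5}\;{}_2F_1\!\left(-r,\tfrac12;r+\tfrac32;\tfrac15\right),$$
$$K_-(r)=\tfrac25\left(\tfrac{16}5\right)^rB(r+1,r+1)\;{}_2F_1\!\left(\tfrac12,r+1;2r+2;\tfrac45\right).$$
At $r=\frac54,\frac43,2,\frac73$ one has $K_+=0.2666,\ 0.2609,\ 0.2253,\ 0.2122$ and $K_-=0.2525,\ 0.2426,\ 0.1810,\ 0.1584$. The double pole at $s=1$ also requires $d\ln(K_++K_-)/dr=-0.290$ at $r=2$.

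[18] We use $k_BT_c^0=0.94\,\hbar\bar\omega N^{1/3}$ and $N=N_c+[\zeta(3)+\zeta(2)\eta](k_BT/\hbar\bar\omega)^3$. See F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).
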